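\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Sp}{\mathrm{Sp}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
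\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Uniqueness of Generalized Steenrod Homology Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milnor characterized Steenrod homology of compact metric spaces by the Eilenberg--Steenrod axioms, strong excision and the cluster axiom. We remove the dimension axiom from his theorem. Every theory satisfying the other axioms, with coefficient groups of cardinality at most $\aleph_1$, is isomorphic to the theory that pro-homotopy theory attaches to a spectrum. It is therefore determined by its restriction to finite complexes. The spaces may be infinite dimensional, the theory may be periodic, and the homotopy axiom need not be assumed. The bound $\aleph_1$ cannot be improved in ZFC: uniqueness for arbitrary coefficients is equivalent to the continuum hypothesis.
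\end{abstract}

\tableofcontents

\section{Introduction}

The strict model structure on a pro-category, whose factorizations were made functorial by Barnea and Schlank \cite{BS}, goes back to Edwards and Hastings \cite{EH}. One of its first uses was to extend generalized homology theories from finite complexes to compact metric spaces, in the way that Steenrod \cite{Ste} had extended ordinary homology. Milnor \cite{Mil} proved that Steenrod's extension is characterized by its formal properties. In this paper we determine when the same is true of the generalized extensions. We begin with the definitions needed to state the answer; details are in Sections~\ref{s:prelim} and~\ref{s:theories}.

By a \emph{compactum} we mean a pointed compact metrizable space. Compacta and pointed maps form a category $\CM$. The \emph{cluster} $\bigvee_i X_i$ of a countable family of compacta is the subspace of $\prod_i X_i$ consisting of the points with at most one coordinate different from the base point.

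\begin{define}\label{d:theory}
A \emph{Steenrod theory} $h$ consists of functors $h_n:\CM\to\Ab$, $n\in\ZZ$, and natural homomorphisms $\partial:h_{n+1}(X/Y)\to h_n(Y)$, defined for closed pointed subspaces $Y\subseteq X$, such that:
\begin{enumerate}
\item (Exactness) The following sequence is exact:
$$\cdots\to h_{n+1}(X/Y)\xrightarrow{\partial}h_n(Y)\to h_n(X)\to h_n(X/Y)\to\cdots.$$
\item (Cluster axiom) The projections induce isomorphisms
$$h_n\Big(\bigvee_i X_i\Big)\cong\prod_i h_n(X_i).$$
\end{enumerate}
The \emph{coefficient groups} of $h$ are the groups $h_n(S^0)$. A morphism of Steenrod theories is a sequence of natural transformations commuting with $\partial$.
\end{define}

The homotopy axiom has been left out because of the following fact, proved in Section~\ref{ss:homotopy}.

\begin{prop}\label{p:homotopy}
Every Steenrod theory is homotopy invariant.
\end{prop}

Thus our Steenrod theories are the generalized Steenrod homology theories of Kaminker and Schochet \cite{KS}, in the pointed form of \cite{KKS}. Their motivating example was the $K$-homology of Brown, Douglas and Fillmore \cite{BDF}, which is defined by means of operator algebras.

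Every compactum $X$ is the limit of a tower of finite complexes $X_k$. For a spectrum $E$, Edwards and Hastings \cite{EH} and Kahn, Kaminker and Schochet \cite{KKS} constructed a Steenrod theory $h^E$ with
$$h^E_n(X)=\pi_n\holim_k\,(E\wedge X_k).$$
Our main result, proved in Section~\ref{s:main}, is a converse.

\begin{thm}\label{t:main}
Let $h$ be a Steenrod theory whose coefficient groups have cardinality at most $\aleph_1$. Then:
\begin{enumerate}
\item There is a spectrum $E$ such that $h\cong h^E$.
\item For any Steenrod theory $h'$, every isomorphism between the restrictions of $h$ and $h'$ to finite complexes extends to an isomorphism $h\cong h'$.
\item If the coefficient groups are countable, then for any spectrum $E'$ every morphism $h^E\to h^{E'}$ is induced by a map $E\to E'$.
\end{enumerate}
\end{thm}

For example, real and complex $K$-homology, complex bordism, stable homotopy and the Morava $K$-theories each extend to a Steenrod theory in exactly one way, up to isomorphism. In particular, any Steenrod theory that agrees with complex $K$-homology on finite complexes is the theory of Brown, Douglas and Fillmore.

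Both cardinality bounds are optimal. This is the content of the next theorem, whose first part is proved in Section~\ref{s:main} and whose other parts are proved in Section~\ref{s:large}.

\begin{thm}\label{t:sharp}
\mbox{}
\begin{enumerate}
\item If $2^{\aleph_0}=\aleph_1$, then parts (1) and (2) of Theorem~\ref{t:main} hold for all Steenrod theories.
\item If $2^{\aleph_0}>\aleph_1$, then there are abelian groups $A,B$ of cardinality at most $\aleph_2$ and a Steenrod theory $h$ such that $h_n\cong \widetilde H_n(-;A)\oplus \widetilde H_{n-1}(-;B)$ as homology theories on finite complexes, but $h$ is not isomorphic to $h^E$ for any spectrum $E$.
\item There are abelian groups $A,B$ of cardinality at most $\aleph_1$ and a morphism $h^{HA}\to h^{\Sigma HB}$ that is not induced by any map of spectra.
\end{enumerate}
\end{thm}

Hence the statement that every homology theory on finite complexes has a unique Steenrod extension is equivalent to the continuum hypothesis.

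We now describe the proof of Theorem~\ref{t:main}. Milnor's telescope shows that a \emph{given} morphism of Steenrod theories is an isomorphism if it is one on coefficients. The problem is to produce a morphism. Milnor does so with chain complexes, and this is where he needs the dimension axiom. Brown's method of building a universal class does not apply either, since in general no compactum can carry such a class. Indeed, the Spanier--Whitehead dual of a compactum has homology bounded above, whereas $KU$, for instance, does not.

Our main tool is a stable category $\cT$, generated by the clusters of finite complexes, through which every Steenrod theory factors. A family of stable maps into the summands of a cluster can be assembled into a map to the cluster when all its members exist after the \emph{same} number of suspensions. We construct weakly universal classes and relations separately for each such number. This shows that a theory with at most $\aleph_1$ coefficients has a presentation, as a functor on $\cT$, with at most $\aleph_1$ generators and relations (Proposition~\ref{p:presentation}), although $\cT$ and the values of the theory may be as large as the continuum. The theory then has projective dimension at most $2$. That suffices to lift it to a functor with values in spectra, and such a functor has a canonical comparison map to a theory $h^E$.

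Apart from Milnor's theorem, the closest earlier work we know of is that of Bauer \cite{Bau}. His characterizations by means of the cluster axiom apply to a restricted class of spectra on finite dimensional compacta. Mrozik \cite{Mro} proved that all generalized Steenrod homology theories are strong shape invariant. The passage from projective dimension to representability is due to Neeman \cite{Nee} and Beligiannis \cite{Bel}; see also \cite{CKN}.

Muro and Ravent\'os \cite{MR} studied the analogous problem for cohomological functors on countable spectra and on countable chain complexes, and proved representability under the continuum hypothesis. Part (1) of Theorem~\ref{t:sharp} is the counterpart of their result for compacta. Parts (2) and (3) exploit the link, established in \cite{CKN} and \cite{MR}, between representability and pure homological dimension of abelian groups. In particular, (3) is a topological form of the known fact that the $\aleph_1$-pure global dimension of $\ZZ$ exceeds $1$ (see \cite{BG}, \cite{BaS}).

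\section{Preliminaries on compacta and derived limits}\label{s:prelim}

Here we collect the classical facts that will be used. Homotopies are pointed, and $[X,Y]$ is the set of pointed homotopy classes. The cone $cX$ and the suspension $\Sigma X$ are reduced. The symbol $\bigvee$ applied to compacta always denotes the cluster. Clusters commute with suspension, and a family of homotopies on the summands defines a homotopy on the cluster. We fix a countable set $\cF$ of finite pointed CW-complexes containing one of each homotopy type.

Every compactum is the limit of a tower of finite complexes. Moreover, a finite complex $K$ is an absolute neighborhood retract, which has the following consequences (see \cite{MS}):
\begin{enumerate}
\item[(F1)] The set $[X,K]$ is countable for every compactum $X$.
\item[(F2)] The sequence $[X/Y,K]\to[X,K]\to[Y,K]$ is exact for every closed $Y\subseteq X$.
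\item[(F3)] For a tower of compacta, $\colim_k[X_k,K]\cong[\lim_kX_k,K]$.
\end{enumerate}

\begin{lem}\label{l:collapse}
Let $Y\subseteq X$ be closed, and let $q:X\cup cY\to X/Y$ be the collapse map. Then $[\Sigma^N\Cone(q),K]$ is trivial for all $N\geq0$ and all finite complexes $K$.
\end{lem}
\begin{proof}
The image of $c(cY)$ in $\Cone(q)$ is the contractible closed subspace $\Sigma(cY)$, and the quotient by it is the contractible space $c(X/Y)$. Suspend $N$ times and apply (F2).
\end{proof}

With its mapping spaces, $\CM$ defines a pointed $\infty$-category. It has finite colimits, pushouts being double mapping cylinders. Let $\cS$ be its Spanier--Whitehead category, obtained by inverting $\Sigma$. This is a stable $\infty$-category \cite[Section C.1.1]{Lur}. Its objects have the form $\Sigma^mX$ with $m\in\ZZ$ and $X$ a compactum, and the morphism groups of $\Ho(\cS)$ are
$$\{\Sigma^mX,\Sigma^nY\}=\colim_N\,[\Sigma^{N+m}X,\Sigma^{N+n}Y].$$
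Up to signs, every exact triangle is isomorphic to a shift of a mapping cone sequence. A skeleton of $\Ho(\cS)$ has at most $2^{\aleph_0}$ morphisms. We write $\map$ for mapping spectra.

For finite complexes we have the theorem of Adams.

\begin{thm}[\cite{Ada}]\label{t:adams}
Every homology theory on finite complexes is represented by a spectrum, and every morphism between represented theories is induced by a map of spectra.
\end{thm}

We will also need the following result of Goblot and Mitchell.

\begin{thm}[\cite{Gob}, \cite{Mit}]\label{t:mitchell}
Let $\Lambda$ be a directed set and $n\geq 0$.
\begin{enumerate}
\item If $\Lambda$ has cofinality at most $\aleph_n$, then $\lim^q_\Lambda=0$ for $q>n+1$.
\item If $\Lambda$ has cofinality $\aleph_n$, then over any nonzero ring there is an inverse system of modules $M$ with $\lim^{n+1}_\Lambda M\neq0$.
\end{enumerate}
\end{thm}

Let $\cA$ be an essentially small additive category. An \emph{$\cA$-module} is an additive functor $\cA\to\Ab$. It is \emph{free} if it is a direct sum of representable functors. For an infinite cardinal $\kappa$, it is \emph{$\kappa$-presented} if it is the cokernel of a map between free modules with at most $\kappa$ summands. If $h=\colim_{s}\cA(U_s,-)$ is a directed colimit, then the bar complex of this colimit is a free resolution of $h$, so that
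\begin{equation}\label{e:ext}
\Ext^q(h,G)\cong{\lim_s}^q\,G(U_s)
\end{equation}
for every module $G$. The next lemma is a form of the standard bounds on the projective dimension of flat modules (see \cite{Jen}, \cite{Sim}).

\begin{lem}\label{l:pd}
Let $\cA$ be an essentially small triangulated category and let $h:\cA\to\Ab$ be a homological functor.
\begin{enumerate}
\item If $h$ is $\aleph_n$-presented, then $\pd h\leq n+1$.
\item If a skeleton of $\cA$ has at most $\aleph_n$ morphisms, then $\pd h\leq n+1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Direct sums and fibers in $\cA$ show that the category of pairs $(U,u)$ with $u\in h(U)$ is cofiltered. So $h$ is a colimit of representable modules over some directed set $\Lambda$. For a directed subset $J\subseteq\Lambda$ of cardinality at most $\aleph_n$, let $h_J$ be the colimit over $J$. Then $h$ is the $\aleph_{n+1}$-directed colimit of the $h_J$. As $h$ is $\aleph_n$-presented, its identity factors through some $h_J$. Finally $\pd h_J\leq n+1$ by \eqref{e:ext} and Theorem~\ref{t:mitchell}.

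(2) Replace $\cA$ by its skeleton. Any element of a homological functor lies in a homological subfunctor with at most $\aleph_n$ elements: close up under the group operations, the morphisms of $\cA$, and a choice of the preimages required for exactness. Quotients of homological functors by homological subfunctors are homological, and so are unions of chains. Hence $h$ has a continuous well ordered filtration whose successive quotients are homological and have at most $\aleph_n$ elements. These quotients are $\aleph_n$-presented, so (1) applies to them. A common bound on the projective dimensions of the quotients of such a filtration is also a bound for the union, by Auslander's lemma \cite{Aus}.
\end{proof}

\section{Steenrod theories}\label{s:theories}

This section has two aims. We prove Proposition~\ref{p:homotopy}, and then use it to view Steenrod theories as functors on $\Ho(\cS)$.

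\subsection{The homotopy axiom}\label{ss:homotopy}

For continuous theories the redundancy of the homotopy axiom was observed by Keesee \cite{Kee}. Steenrod theories are not continuous, and we use a swindle over the dyadic intervals instead. It is modeled on the proof by Clausen and Scholze \cite{CS} that the solidification of $\RR$ vanishes.

\begin{proof}[Proof of Proposition~\ref{p:homotopy}]
Fix a compactum $X$ and an element $a\in h_n(X)$. For an unpointed compact metrizable space $Z$ put $G(Z)=h_n(X\wedge Z_+)$. A point $z\in Z$ gives a map $X\to X\wedge Z_+$; let $[z]\in G(Z)$ be the image of $a$. We must show that $[0]=[1]$ in $G(I)$, where $I=[0,1]$. If $z$ is isolated, collapsing the complement of $X\times\{z\}$ gives a homomorphism $G(Z)\to h_n(X)$, which we call the \emph{coefficient at $z$}.

Let $\cJ$ be the set of closed dyadic subintervals of $I$, including $I$ itself. Write $d_0,d_1$ for the left and right halves of $d\in\cJ$, and choose a bijection $d\mapsto\varepsilon_d$ from $\cJ$ to $\{1,\frac12,\frac13,\dots\}$. For a finite set $T\subseteq I$ containing $0$ define a compact subset of $\RR^2$ by
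$$Z_T=(I\times\{0\})\cup\{z(d,\tau)\mid d\in\cJ,\ \tau\in T\},$$
where $z(d,\tau)=((1-\tau)\min d+\tau\max d,\ \varepsilon_d)$. Let $p:Z_T\to I$ be the first coordinate. The maps between the spaces $Z_T$ used below are the identity on $I\times\{0\}$, and send $z(d,\tau)$ to some $z(d',\tau')$ with $d'\in\{d,d_0,d_1\}$. Any such map is continuous, since both $\varepsilon_d$ and the length of $d$ tend to $0$.

Let $r:Z_T\to Z_{\{0\}}$ be the retraction $z(d,\tau)\mapsto z(d,0)$, and let $G_T\subseteq G(Z_T)$ be the kernel of $r_*$. By exactness, $G_T$ maps isomorphically to $h_n(X\wedge(Z_T/Z_{\{0\}}))$. This space is a cluster of copies of $X$. Hence an element of $G_T$ is determined by its coefficients at the points $z(d,\tau)$ with $\tau\neq0$, and these can be prescribed arbitrarily. For fixed $d$ the sum of its coefficients at all the points $z(d,\tau)$ is zero, because this sum is a coefficient of its image under $r_*$.

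Let $e\in G_{\{0,1\}}$ be the element with coefficient $a$ at every $z(d,1)$, and so $-a$ at every $z(d,0)$. For $i=0,1$ define $\varphi_i:Z_{\{0,1\}}\to Z_{\{0,1\}}$ by $z(d,\tau)\mapsto z(d_i,\tau)$. Then
\begin{equation}\label{e:swindle1}
e=\varphi_{0*}e+\varphi_{1*}e+[z(I,1)]-[z(I,0)].
\end{equation}
Indeed, both sides lie in $G_{\{0,1\}}$, since $\varphi_i$ commutes with $r$. They have the same coefficients, since every $d\neq I$ is a half of exactly one dyadic interval.

Next define $\psi,\psi_0,\psi_1:Z_{\{0,1\}}\to Z_{\{0,1/2,1\}}$ by letting $\psi$ be the inclusion and $\psi_i(z(d,\tau))=z(d,(i+\tau)/2)$. Comparing coefficients in $G_{\{0,1/2,1\}}$ gives
\begin{equation}\label{e:swindle2}
\psi_*e=\psi_{0*}e+\psi_{1*}e.
\end{equation}
We have $p\psi=p$ and $p\psi_i=p\varphi_i$. Applying $p_*$ to \eqref{e:swindle1} and \eqref{e:swindle2} and subtracting, we obtain $[1]-[0]=0$.
\end{proof}

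\subsection{Steenrod theories as homological functors}\label{ss:stable}

Let $h$ be a Steenrod theory. By Proposition~\ref{p:homotopy} it vanishes on cones. So $\partial$ gives natural isomorphisms $h_{n+1}(\Sigma X)\cong h_n(X)$, and the collapse maps $q:X\cup cY\to X/Y$ induce isomorphisms. As usual, naturality applied to the mapping cylinder of $Y\subseteq X$ recovers $\partial$ from the suspension isomorphism and the maps $X/Y\leftarrow X\cup cY\to\Sigma Y$.

The formula $h(\Sigma^{-n}X)=h_n(X)$ therefore identifies Steenrod theories with the homological functors $h:\Ho(\cS)\to\Ab$ that invert all shifts of collapse maps and satisfy
$$h\Big(\Sigma^m\bigvee_iX_i\Big)\cong\prod_ih(\Sigma^mX_i)\qquad(m\in\ZZ).$$
Morphisms of theories correspond to natural transformations. We use this description from now on.

For $X\in\cS$ let $DX=\map(X,S^0)$. The exact functor $D:\cS^{op}\to\Sp$ inverts collapse maps, by Lemma~\ref{l:collapse}. By (F3) it takes limits of towers of compacta to colimits. In particular it takes clusters to sums. It follows that for every spectrum $E$ the formula
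$$h^E(X)=\pi_0\map(DX,E)$$
defines a Steenrod theory. On finite complexes $D$ is Spanier--Whitehead duality, so this agrees with the formula in the introduction.

\section{A smaller stable category}\label{s:T}

In this section we replace $\cS$ by a subcategory $\cT$ which carries the same Steenrod theories, and in which every object is the fiber of a map between clusters of finite complexes.

\subsection{Maps into clusters}

The following lemma is an infinite version of the familiar fact that $\Sigma(X\vee Y)$ is a homotopy retract of $\Sigma(X\times Y)$.

\begin{lem}\label{l:pinch}
Let $C=\bigvee_iX_i$ and let $Y$ be a compactum.
\begin{enumerate}
\item For any maps $g_i:Y\to X_i$ there is a map $\Sigma Y\to\Sigma C$ whose $i$-th component is homotopic to $\Sigma g_i$ for every $i$.
\item If $g,g':Y\to C$ have homotopic components, then $\Sigma g\simeq\Sigma g'$.
\end{enumerate}
Consequently $\{Y,C\}\cong\colim_N\prod_i[\Sigma^NY,\Sigma^NX_i]$.
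\end{lem}
\begin{proof}
We may assume that $i$ runs over the positive integers. Let $\Pi=\prod_iX_i$, and let $j:C\to \Pi$ be the inclusion. Choose maps $\lambda_i:I\to I$ equal to $0$ on $[0,1-2^{1-i}]$ and to $1$ on $[1-2^{-i},1]$. The map $\Sigma \Pi\to\prod_i\Sigma X_i$ with components $(t,x)\mapsto(\lambda_i(t),x_i)$ takes values in the cluster. It thus defines $\rho:\Sigma \Pi\to\Sigma C$, with $i$-th component homotopic to $\Sigma\pr_i$. The composite $\rho\circ\Sigma j$ only reparametrizes each summand $\Sigma X_i$, so it is homotopic to the identity.

For (1), compose $\rho$ with the suspension of $(g_i):Y\to \Pi$. In (2) we have $jg\simeq jg'$, so $\Sigma g\simeq\rho\circ\Sigma(jg)\simeq\rho\circ\Sigma(jg')\simeq\Sigma g'$.
\end{proof}

\begin{rem}
The colimit in Lemma~\ref{l:pinch} stands outside the product, so the lemma does not say that clusters are products in $\cS$. This is the reason why Lemma~\ref{l:refine} below produces a sequence of maps rather than a single one.
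\end{rem}

\subsection{The category $\cT$}

\begin{define}
A \emph{polyhedral cluster} is an object of $\cS$ equivalent to $\Sigma^m\bigvee_iK_i$, where $m\in\ZZ$ and the $K_i$ are finite complexes. We let $\cT\subseteq\cS$ be the smallest full stable subcategory, closed under equivalences, that contains the polyhedral clusters.

An object $Z\in\cS$ is \emph{null} if $\{Z,C\}=0$ for every polyhedral cluster $C$, and every Steenrod theory vanishes on all shifts of $Z$.
\end{define}

The cone of a collapse map is null, by Lemmas~\ref{l:collapse} and~\ref{l:pinch} and Section~\ref{ss:stable}. The next proposition is a reformulation of Milnor's telescope construction \cite{Mil}.

\begin{prop}\label{p:telescope}
For every $X\in\cS$ there is a map $X\to X'$ with null fiber, where $X'$ is the fiber of a map between polyhedral clusters.
\end{prop}
\begin{proof}
After a shift we may assume that $X$ is a compactum. Write $X=\lim_kX_k$, with finite complexes $X_k$, bonding maps $p_k:X_k\to X_{k-1}$, and $X_0=*$. Let $T_k$ be the finite telescope formed from the cylinders $X_j\wedge[j-1,j]_+$, $1\leq j\leq k$, by identifying $(x,j-1)$ with $(p_jx,j-1)$. Collapsing the last cylinder gives a map $T_k\to T_{k-1}$, which restricts to $p_k$ on the end $X_k\times\{k\}$. Put $T=\lim_kT_k$. This compactum is the union of the $T_k$ and of the closed subspace $X$, which we regard as lying at height $\infty$.

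For $t\in[0,\infty]$, slide all points of height greater than $t$ down the telescope to height $t$. On each $T_k$ this is a homotopy between the constant map and the identity, and these homotopies are compatible. So $T$ is contractible, and $T\cup cX\simeq\Sigma X$ in $\cS$. The collapse map therefore gives a map $\Sigma X\to T/X$ with null cofiber.

Let $C=\bigvee_{k\geq1}X_k$, and let $s:C\to C$ be given by $p_k$ on $X_k$. Consider the map $C\wedge I_+\to T/X=\lim_kT_k/X_k$ that sends $(x,t)$, for $x\in X_j$, to $(x,j-1+t)$. It is continuous, because its projection to $T_k/X_k$ collapses all summands with $j>k$. It induces a continuous bijection, and hence a homeomorphism,
$$(C\wedge I_+)\big/\big((x,0)\sim(sx,1)\big)\longrightarrow T/X.$$
The source is the homotopy coequalizer of $s$ and the identity, which in $\cS$ is the cofiber of $1-s$. So $X'=\Sigma^{-1}(T/X)$ is the fiber of $1-s:C\to C$.
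\end{proof}

\begin{cor}\label{c:T}
\mbox{}
\begin{enumerate}
\item The inclusion $\cT\subseteq\cS$ has a left adjoint $L$, and every Steenrod theory inverts the unit $X\to LX$.
\item Every object of $\cT$ is the fiber of a map between polyhedral clusters.
\item A morphism of Steenrod theories that is an isomorphism on coefficient groups is an isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
If $Z$ is null, then $\map(Z,-)$ vanishes on polyhedral clusters, and so on all of $\cT$. Hence the map $X\to X'$ of Proposition~\ref{p:telescope} is a reflection into $\cT$, which proves (1). If $X\in\cT$, the reflection is an equivalence, which proves (2).

A morphism as in (3) is an isomorphism on shifts of finite complexes by induction on cells. It is then an isomorphism on polyhedral clusters by the cluster axiom, on $\cT$ by the five lemma, and on $\cS$ by (1).
\end{proof}

\section{Representability of Steenrod theories}\label{s:main}

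This section contains the proofs of Theorem~\ref{t:main} and of Theorem~\ref{t:sharp}(1). The essential step is Proposition~\ref{p:presentation}. By a module we now mean a $\Ho(\cT)$-module.

\subsection{Generators and relations}

In this subsection $\kappa$ is $\aleph_0$ or $\aleph_1$, and $h$ is a Steenrod theory whose coefficient groups have cardinality at most $\kappa$. By induction on cells, $|h(\Sigma^mK)|\leq\kappa$ for every finite complex $K$. A \emph{class} is a pair $(U,u)$ with $U\in\cT$ and $u\in h(U)$. A map $f$ out of $U$ \emph{kills} $u$ if $f_*u=0$.

We first deal with polyhedral clusters.

\begin{lem}\label{l:generic}
There is a set $\cY$ of at most $\kappa$ classes with the following property. For every polyhedral cluster $C$ and every $x\in h(C)$, there are $(P,y)\in\cY$ and $g:P\to C$ with $g_*y=x$.
\end{lem}
\begin{proof}
For $m\in\ZZ$ let $\Omega_m$ be the set of pairs $(K,a)$ with $K\in\cF$ and $a\in h(\Sigma^mK)$. It has cardinality at most $\kappa$. Choose a family of at most $\kappa$ countable subsets of $\Omega_m$ such that every countable subset lies in one of them. If $\Omega_m$ is countable we can take $\Omega_m$ itself, and otherwise the proper initial segments of a well ordering of type $\omega_1$. For each chosen $S\subseteq\Omega_m$ let
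$$P_S=\Sigma^m\bigvee_{(K,a)\in S}K,$$
and let $y_S\in h(P_S)$ have component $a$ at the index $(K,a)$. Let $\cY$ consist of all the classes $(P_S,y_S)$, for all $m$.

Now let $C=\Sigma^m\bigvee_iK_i$, where we may assume $K_i\in\cF$, and let $x$ have components $x_i$. Some chosen $S$ contains all the pairs $(K_i,x_i)$. By Lemma~\ref{l:pinch}(1) there is a map $g:P_S\to C$ whose $i$-th component is the projection to the summand indexed by $(K_i,x_i)$. The cluster axiom gives $g_*y_S=x$.
\end{proof}

\begin{lem}\label{l:refine}
For every class $(U,u)$ there are classes $(U_N,u_N)$ and maps $r_N:U_N\to U$, for $N\geq0$, such that:
\begin{enumerate}
\item $r_{N*}u_N=u$.
\item If $C$ is a polyhedral cluster and $f:U\to C$ kills $u$, then $fr_N=0$ for some $N$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $U=\Sigma^{m}Y$ with $Y$ a compactum. Let $\Gamma_N$ be the set of pairs $(K,\gamma)$ with $K\in\cF$ and $\gamma\in[\Sigma^NY,K]$, such that $\Sigma^{m-N}\gamma$ kills $u$. This set is countable by (F1). Put $W_N=\bigvee_{(K,\gamma)\in\Gamma_N}K$. By Lemma~\ref{l:pinch}(1) there is a map of compacta $w_N:\Sigma^{N+1}Y\to\Sigma W_N$ whose component at $(K,\gamma)$ lies in the homotopy class $\Sigma\gamma$. It defines a map
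$$v_N:U\to\Sigma^{m-N}W_N$$
in $\cT$, which kills $u$ by the cluster axiom. Let $r_N:U_N\to U$ be the fiber of $v_N$, and let $u_N$ be any lift of $u$.

Let $f$ be as in (2). For some $N$ we can write $C\simeq\Sigma^{m-N}\bigvee_iK_i$, with $K_i\in\cF$, in such a way that $f$ is represented by a map of compacta $\bar f:\Sigma^NY\to\bigvee_iK_i$. Its components $\bar f_i$ satisfy $(K_i,[\bar f_i])\in\Gamma_N$. By Lemma~\ref{l:pinch}(1) there is a map of compacta $g:\Sigma W_N\to\Sigma\bigvee_iK_i$ whose $i$-th component is homotopic to the projection to the summand indexed by $(K_i,[\bar f_i])$. The maps $gw_N$ and $\Sigma\bar f$ have homotopic components, so they agree in $\Ho(\cS)$ by Lemma~\ref{l:pinch}(2). Thus $f$ factors through $v_N$, and $fr_N=0$.
\end{proof}

For each class $(U,u)$ we fix a choice of the maps $r_N:(U_N,u_N)\to(U,u)$, and call them the \emph{refinements} of $(U,u)$.

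\begin{prop}\label{p:presentation}
The restriction of $h$ to $\Ho(\cT)$ is a $\kappa$-presented module.
\end{prop}
\begin{proof}
By Corollary~\ref{c:T}(2), every $X\in\cT$ fits into a long fiber sequence
$$B'\xrightarrow{b}B\xrightarrow{e}X\xrightarrow{i}C\xrightarrow{d}C'$$
in which $B',B,C,C'$ are polyhedral clusters.

\emph{Generators.} Let $\cG$ consist of the members of $\cY$ and their refinements. Then $|\cG|\leq\kappa$, and we claim that $\cG$ generates $h$.

Let $x\in h(X)$. By Lemma~\ref{l:generic} there are $(P,y)\in\cY$ and $g:P\to C$ with $g_*y=i_*x$. The map $dg$ kills $y$, so there is a refinement $r:(P',y')\to(P,y)$ with $dgr=0$. Hence $gr=if$ for some $f:P'\to X$. Now $i_*(x-f_*y')=0$, so $x-f_*y'$ comes from $h(B)$. By Lemma~\ref{l:generic} again, it is the image of a member of $\cY$. This proves the claim.

\emph{Relations on one class.} Let $(U,u)$ be any class. We show that the kernel of the map $\{U,-\}\to h$ defined by $u$ is generated by at most $\kappa$ elements. Consider all triples consisting of:
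\begin{enumerate}
\item a refinement $r':(U',u')\to(U,u)$;
\item a member $(P,y)$ of $\cY$;
\item a refinement $r'':(U'',u'')\to(U'\oplus P,(u',y))$.
\end{enumerate}
There are at most $\kappa$ triples. Each gives a map
$$r=r'\circ\pr_{U'}\circ r'':U''\to U$$
with $r_*u''=u$. So the map from $U$ to the cofiber of $r$ kills $u$. To see that these maps generate the kernel, it suffices to show that every $f:U\to X$ in $\cT$ that kills $u$ satisfies $fr=0$ for some triple.

Since $if$ kills $u$, we can choose $r'$ with $ifr'=0$. Then $fr'=e\varphi$ for some $\varphi:U'\to B$. We have $e_*\varphi_*u'=f_*u=0$, so $\varphi_*u'$ comes from $h(B')$. Choose $(P,y)\in\cY$ and $g:P\to B'$ with $\varphi_*u'=b_*g_*y$. The map
$$\psi=(\varphi,-bg):U'\oplus P\to B$$
kills $(u',y)$, so we can choose $r''$ with $\psi r''=0$. Since $eb=0$, we obtain
$$fr=e\varphi\circ\pr_{U'}\circ r''=e\psi r''=0.$$

\emph{All relations.} The kernel of $\bigoplus_{(U,u)\in\cG}\{U,-\}\to h$ is the union of the kernels on the finite subsums. There are at most $\kappa$ finite subsums. Each is representable, so its kernel has at most $\kappa$ generators by the previous step.
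\end{proof}

\subsection{Lifting to spectra}

Let $\cE$ be the presentable stable $\infty$-category of exact functors $\cT\to\Sp$. Every $F\in\cE$ has an underlying module $\pi_0F$. The following lemma is known (see \cite{Nee}, \cite{Bel}); we recall the short argument.

\begin{lem}\label{l:realize}
\mbox{}
\begin{enumerate}
\item Every module of projective dimension at most $2$ is isomorphic to $\pi_0F$ for some $F\in\cE$.
\item If $F,G\in\cE$ and $\pd\pi_0F\leq1$, then every map $\pi_0F\to\pi_0G$ is induced by a map $F\to G$.
\end{enumerate}
\end{lem}
\begin{proof}
Call $P\in\cE$ free if it is a sum of functors $\map(U,-)$. Every free module is $\pi_0P$ for such a $P$. By the Yoneda lemma, homotopy classes of maps $P\to G$ correspond bijectively to module maps $\pi_0P\to\pi_0G$. Since $\pi_nF(X)=\pi_0F(\Sigma^{-n}X)$, a map in $\cE$ that is injective on $\pi_0$ is injective on all $\pi_n$. For such a map, $\pi_0$ of the cofiber is the cokernel. Recall also that, by the Eilenberg swindle, a module of projective dimension at most $k$ has a free resolution of length $k$ whenever $k\geq1$.

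(1) Realize a free resolution of length $2$ by maps $P_2\to P_1\to P_0$. Their composite is null, so $P_1\to P_0$ extends over the cofiber $Q$ of $P_2\to P_1$. The map $\pi_0Q\to\pi_0P_0$ is injective, with the given module as cokernel. Take $F$ to be the cofiber of $Q\to P_0$.

(2) Realize a free resolution of $\pi_0F$ of length $1$ by maps $P_1\to P_0\to F$. The map $P_0\to F$ extends to the cofiber of $P_1\to P_0$. The extension is an isomorphism on $\pi_0$, and hence an equivalence. The composite $\pi_0P_0\to\pi_0F\to\pi_0G$ is induced by a map $P_0\to G$ that is null on $P_1$, and any extension of this map to $F$ is as required.
\end{proof}

Evaluation at $S^0$ is a colimit preserving functor $\cE\to\Sp$, so it has a right adjoint $\Phi$. By the Yoneda lemma and adjunction,
$$\Phi(E)(X)\simeq\map\big(\map(X,-),\Phi(E)\big)\simeq\map(DX,E).$$
Thus $\pi_0\Phi(E)$ is the restriction of $h^E$ to $\cT$. Since $DS^0$ is the sphere spectrum, the counit $\Phi(E)(S^0)\to E$ is an equivalence. Hence $\Phi$ is fully faithful, and the unit $F\to\Phi(F(S^0))$ is an equivalence at $S^0$ for every $F\in\cE$.

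\begin{proof}[Proof of Theorem~\ref{t:main} and of Theorem~\ref{t:sharp}(1)]
The restriction $h|_{\cT}$ has projective dimension at most $2$. If the coefficient groups have cardinality at most $\aleph_1$, this follows from Proposition~\ref{p:presentation} and Lemma~\ref{l:pd}(1). If $2^{\aleph_0}=\aleph_1$, it follows for arbitrary $h$ from Lemma~\ref{l:pd}(2).

By Lemma~\ref{l:realize}(1) there is $F\in\cE$ with $\pi_0F\cong h|_{\cT}$. Put $E=F(S^0)$. The unit $F\to\Phi(E)$ induces a map $h|_{\cT}\to h^E|_{\cT}$ that is an isomorphism on all shifts of $S^0$. Using Corollary~\ref{c:T}(1), we obtain a morphism of Steenrod theories
$$h\cong h\circ L\longrightarrow h^E\circ L\cong h^E.$$
It is an isomorphism by Corollary~\ref{c:T}(3). This proves part (1) of Theorem~\ref{t:main}, under either hypothesis.

In part (2), the theory $h'$ has the same coefficients as $h$, so we may assume that $h=h^E$ and $h'=h^{E'}$. By Theorem~\ref{t:adams}, the given isomorphism on finite complexes is induced by a map $E\to E'$. This map is an equivalence, and it induces the required extension.

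In part (3), we have $\pd\pi_0\Phi(E)\leq1$ by Proposition~\ref{p:presentation} and Lemma~\ref{l:pd}(1). By Lemma~\ref{l:realize}(2), the restriction to $\cT$ of a morphism $h^E\to h^{E'}$ is induced by a map $\Phi(E)\to\Phi(E')$. As $\Phi$ is fully faithful, this map comes from a map $E\to E'$. Finally, morphisms of Steenrod theories that agree on $\cT$ are equal, by Corollary~\ref{c:T}(1).
\end{proof}

\section{Steenrod theories with large coefficients}\label{s:large}

It remains to prove parts (2) and (3) of Theorem~\ref{t:sharp}. We first construct the coefficient groups, and then the theory and the morphism. In this section $n\in\{1,2\}$, and we assume $\aleph_n\leq2^{\aleph_0}$. For $n=1$ this assumption always holds.

\subsection{The coefficient groups}

We use the classical rigidity of pure subgroups of the $p$-adic integers. Fix an odd prime $p$ and elements $\xi_\alpha\in\ZZ_p$, for $\alpha<\omega_n$, that are algebraically independent over $\QQ$. For $s\subseteq\omega_n$ let $A_s$ be the intersection of $\ZZ_p$ with the $\QQ$-span of $\{1\}\cup\{\xi_\alpha\mid\alpha\in s\}$ in $\QQ_p$. Put $A=A_{\omega_n}$. All these groups are $\ZZ[\frac12]$-modules, and $|A|=\aleph_n$.

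Let $\Lambda$ be a cofinal set of countable subsets of $\omega_n$, ordered by inclusion, with $|\Lambda|=\aleph_n$. For $n=1$ take the countable ordinals. For $n=2$ choose such a family, of cardinality at most $\aleph_1$, in every ordinal less than $\omega_2$, and take the union. The cofinality of $\Lambda$ is $\aleph_n$, because fewer countable sets cannot cover $\omega_n$. Every countable subset of $\Lambda$ has an upper bound, and $A$ is the union of the countable groups $A_s$, $s\in\Lambda$. All limits and colimits below are taken over $\Lambda$.

\begin{lem}\label{l:rigid}
If $s\not\subseteq t$, then $\Hom(A_s,A_t)=0$.
\end{lem}
\begin{proof}
Let $\varphi:A_s\to A_t$ be a homomorphism and let $\mu=\varphi(1)$. We have $A_s=\ZZ+p^kA_s$ for every $k$. The map $x\mapsto\varphi(x)-\mu x$ vanishes on $\ZZ$, so it takes values in $\bigcap_kp^k\ZZ_p=0$. Choose $\alpha\in s\setminus t$. If $\mu\neq0$, then $\xi_\alpha=\varphi(\xi_\alpha)/\mu$ lies in the field generated by the $\xi_\beta$ with $\beta\in t$, which is impossible.
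\end{proof}

\begin{lem}\label{l:limhom}
There is an abelian group $B$ of cardinality at most $\aleph_n$ such that $\lim^{n+1}\Hom(A_s,B)\neq0$.
\end{lem}
\begin{proof}
Consider the bar complexes
$$P_m=\bigoplus_{s_0\subseteq\dots\subseteq s_m}A_{s_0},\qquad R_m=\bigoplus_{s_0\subseteq\dots\subseteq s_m}\QQ,$$
where the chains lie in $\Lambda$, and the differential $\partial$ is the alternating sum of the maps that omit one term. For any group $B$, the complex $\Hom(P_\bullet,B)$ is the standard complex computing $\lim^*\Hom(A_s,B)$. Take $B=\partial P_{n+1}\subseteq P_n$. Then $\partial:P_{n+1}\to B$ is a cocycle. Suppose that it is a coboundary. This gives a map $\rho:P_n\to B\subseteq P_n$ with
$$\rho\partial=\partial,\qquad\partial\rho=0.$$

For $t\in\Lambda$ let $R_m(t)\subseteq R_m$ be spanned by the chains with $t\subseteq s_0$. The inverse system $R_m(-)$ is a sum of representable systems of $\QQ$-vector spaces, so it is projective. The complex $R_\bullet(-)$ resolves the constant system $\QQ$, because $\{s\in\Lambda\mid t\subseteq s\}$ has a least element.

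Choose a homomorphism $\lambda:A\to\QQ$ with $\lambda(1)=1$. Applied to each summand, it gives a chain map $\lambda:P_\bullet\to R_\bullet$. For a chain $\sigma$ let $1_\sigma\in P_\bullet$ be the element $1$ of the summand indexed by $\sigma$. Define a linear map $\bar\rho:R_n\to R_n$ by $\bar\rho(\sigma)=\lambda\rho(1_\sigma)$. The assignment $\sigma\mapsto1_\sigma$ commutes with $\partial$, and $\lambda(1_\sigma)=\sigma$. Hence $\bar\rho\partial=\partial$ and $\partial\bar\rho=0$. By Lemma~\ref{l:rigid}, $\bar\rho$ preserves every $R_n(t)$.

Thus $\bar\rho$ is a retraction of the system $R_n(-)$ onto its subsystem of cycles, which are also its boundaries. The quotient by this subsystem is therefore projective, so the constant system has projective dimension at most $n$. Then $\lim^{n+1}$ vanishes on all systems of $\QQ$-vector spaces over $\Lambda$, contradicting Theorem~\ref{t:mitchell}(2).
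\end{proof}

\begin{cor}\label{c:limext}
Let $B$ be as in Lemma~\ref{l:limhom}.
\begin{enumerate}
\item If $n=1$, the map $\Ext(A,B)\to\lim\Ext(A_s,B)$ is not surjective.
\item If $n=2$, then $\lim^1\Ext(A_s,B)\neq0$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose an exact sequence $0\to B\to J^0\to J^1\to0$ with $J^0,J^1$ divisible. Since $\Lambda$ is directed, $P_\bullet$ is a resolution of $A$. So $\lim^q\Hom(A_s,J^i)$ is $\Hom(A,J^i)$ for $q=0$, and vanishes for $q>0$. Dimension shifting along the exact sequence
$$0\to\Hom(A_s,B)\to\Hom(A_s,J^0)\to\Hom(A_s,J^1)\to\Ext(A_s,B)\to0$$
now gives
\begin{align*}
\coker\big(\Ext(A,B)\to\lim\Ext(A_s,B)\big)&\cong{\lim}^2\Hom(A_s,B),\\
{\lim}^1\Ext(A_s,B)&\cong{\lim}^3\Hom(A_s,B).\qedhere
\end{align*}
\end{proof}

\subsection{The counterexamples}

Let $\cD$ be the full subcategory of the derived category of $\ZZ$ consisting of the complexes with countable homology. For any complex $M$ let $y_M$ be the restriction to $\cD$ of the contravariant functor represented by $M$. Each object of $\cD$ is isomorphic to a complex of countable free abelian groups. A chain map or a homotopy from such a complex to $A$ takes values in some $A_s$. Hence
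\begin{equation}\label{e:colim}
y_A=\colim y_{A_s},
\end{equation}
a directed colimit of representable $\cD^{op}$-modules.

For $X\in\cS$ let $\check C(X)=H\ZZ\wedge DX$. This is the \v{C}ech cochain complex of $X$, and it lies in $\cD$. The contravariant functor $\check C$ is exact, inverts collapse maps, and takes clusters to sums. We have $y_A\circ\check C=h^{HA}$ and $y_{\Sigma B}\circ\check C=h^{\Sigma HB}$.

\begin{lem}\label{l:test}
There are objects $X_s\in\cS$, for $s\in\Lambda$, and isomorphisms $\check C(X_s)\cong A_s$, such that each inclusion $A_s\subseteq A_t$ is induced by some map $X_t\to X_s$.
\end{lem}
\begin{proof}
Let $W=\Sigma^{-2}\bigvee_{i\geq1}S^2$. Then $\check C(W)$ is the free abelian group $V=\bigoplus_{i\geq1}\ZZ$ in degree $0$. By (F3), $[\bigvee_iS^k,S^k]\cong V$ for all $k\geq2$. Lemma~\ref{l:pinch} then shows that $\check C$ identifies $\{W,W\}$ with $\Hom(V,V)$.

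For each $s$ choose a resolution $0\to V\to V\to A_s\to0$, and let $X_s$ be the fiber of the corresponding map $W\to W$. An inclusion $A_s\subseteq A_t$ lifts to a map of resolutions. This comes from a commutative square in $\Ho(\cS)$, and any induced map of fibers $X_t\to X_s$ has the required effect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(2)]
Take $n=2$. By \eqref{e:ext}, \eqref{e:colim} and Corollary~\ref{c:limext},
$$\Ext^1(y_A,y_{\Sigma B})\cong{\lim}^1\Ext(A_s,B)\neq0.$$
Choose a nonsplit extension of $\cD^{op}$-modules
\begin{equation}\label{e:extension}
0\to y_{\Sigma B}\to G\to y_A\to0.
\end{equation}
The outer terms take exact triangles to long exact sequences and countable sums to products, so $G$ does too. Therefore $h=G\circ\check C$ is a Steenrod theory. It comes with a morphism $\pi:h\to h^{HA}$, and its only nonzero coefficient groups are $h_0(S^0)=A$ and $h_1(S^0)=B$.

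A spectrum with these homotopy groups has its $k$-invariant in $H^2(HA;B)\cong\Hom(A/2A,B)=0$, so it is equivalent to $HA\vee\Sigma HB$. By Theorem~\ref{t:adams}, the restriction of $h$ to finite complexes is as stated.

Suppose that $h\cong h^E$. Then $E\simeq HA\vee\Sigma HB$, and the inclusion of $HA$ gives a morphism $\theta:h^{HA}\to h$. The composite $\pi\theta$ is an isomorphism on coefficients, and so an isomorphism by Corollary~\ref{c:T}(3). We may therefore assume that $\pi\theta$ is the identity.

Let $j_s\in y_A(A_s)=h^{HA}(X_s)$ be the inclusion, and put $z_s=\theta(j_s)\in h(X_s)=G(A_s)$. Each $z_s$ lifts $j_s$. By Lemma~\ref{l:test} and the naturality of $\theta$, the element $z_t$ restricts to $z_s$ whenever $s\subseteq t$. By \eqref{e:colim}, the $z_s$ define a map $y_A\to G$ that splits \eqref{e:extension}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(3)]
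Take $n=1$. By Corollary~\ref{c:limext} there is an element $(e_s)\in\lim\Ext(A_s,B)$ that does not come from $\Ext(A,B)$. By \eqref{e:colim} it defines a map $y_A\to y_{\Sigma B}$, and hence a morphism $\theta:h^{HA}\to h^{\Sigma HB}$. On $X_s$, this morphism sends the inclusion $j_s:A_s\to A$ to $e_s$.

Every map of spectra $HA\to\Sigma HB$ is the Bockstein of some $e\in\Ext(A,B)$, and the morphism it induces sends $j_s$ to the restriction of $e$ to $A_s$. So no such map induces $\theta$.
\end{proof}

\end{document}
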